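\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hot}{\mathbin{\overline{\otimes}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{$L^2$-Invariants without rank completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main results of A. Thom's article on $L^2$-invariants and the rank metric. The comparison of a finite von Neumann algebra with a weakly dense $C^*$-subalgebra follows from the fact that a bi-module of rank zero is a quotient of a flat one of rank zero. Gaboriau's Theorem follows from the fact that the bar complexes of two orbit equivalent groups contain a common subcomplex with zero-dimensional quotients.
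\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}

The purpose of this note is to simplify the proofs of the two main results of \cite{T}. In that article, both are derived from a theory of modules which are complete for the rank metric. One shows that completion is exact and that the complete modules form an abelian category with enough projectives, and then compares derived functors by a Grothendieck spectral sequence. We need none of these steps.

The first result says that the invariants $\Delta_k$ of A. Connes and D. Shlyakhtenko take the same values on a finite tracial von Neumann algebra and on a weakly dense $C^*$-subalgebra. It rests on a general invariance theorem for $\Tor$, \cite[Thm.~2.9]{T}. We prove that theorem by dimension shifting, using explicit flat modules. Direct limits of projective modules were used in a similar way, for algebras with diffuse center, in \cite[Thm.~2.2]{T2}.

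The second result is D. Gaboriau's Theorem that orbit equivalent groups have the same $L^2$-Betti numbers. The original proof \cite{G} develops $L^2$-Betti numbers for simplicial complexes over an equivalence relation, and shows that they are homotopy invariant and independent of an exhaustion. The proof of R. Sauer \cite{S} compares $\Tor$ over a crossed product ring with $\Tor$ over the ring of the relation. S. Neshveyev and S. Rustad \cite[Rem.~1.5]{NR} shortened this change of rings, using rank completion and acyclic resolutions. All these proofs pass through an invariant of the relation, which has to be constructed and identified with that of the group.

We compare the two groups directly. For orbit equivalent groups $\Gamma$ and $\Lambda$ we write down a complex $D$ and injective chain maps
\[ C(\Gamma)\longleftarrow D\longrightarrow C(\Lambda) \]
into their bar complexes, with coefficients in the von Neumann algebra of the relation. The cokernels have dimension zero because the measures of the pieces of a partition add up to one. No homotopy, change of rings, flatness theorem or completion enters.

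The picture behind $D$, the full simplex on each orbit, goes back to \cite{G}. Cutting a chain to a set on which it involves only finitely many group elements is a step in the proofs mentioned above, see for instance \cite[Lemma~2.2]{NR}. Explicit transport of cochains along an orbit equivalence is known in other cohomology theories, see \cite{MS,J}. What is new here, as far as we know, is that a single explicit subcomplex replaces the comparison theory.

Section \ref{sec:gab}, which proves Gaboriau's Theorem, is independent of Sections \ref{sec:null} and \ref{sec:alg}. No result of \cite{T} is assumed.

\subsection{Dimension theory}

Let $(N,\tau)$ be a von Neumann algebra with a faithful normal tracial state. We write $p^\perp=1-p$ for a projection $p$. The support and range projections $s(a)$ and $r(a)$ of an element $a$ have the same trace, and $\tau(\bigvee_n p_n)\le\sum_n\tau(p_n)$ for any sequence of projections.

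W. L\"uck \cite[Thm.~6.7]{L} assigns a dimension $\dim_N V\in[0,\infty]$ to every left $N$-module $V$. We use three of its properties.
\begin{itemize}
\item \emph{Normalization:} $\dim_N N^mp=(\Tr\otimes\tau)(p)$ for a projection $p\in M_m(N)$.
\item \emph{Additivity:} $\dim_N V=\dim_N W+\dim_N V/W$ for a submodule $W\subset V$.
\item \emph{Cofinality:} the dimension of a directed union of submodules is the supremum of their dimensions.
\end{itemize}
Hence subquotients, extensions and direct sums of zero-dimensional modules are zero-dimensional. A \emph{dimension isomorphism} is a module map with zero-dimensional kernel and cokernel. Its source and target have the same dimension, finite or not.

The next lemma is the easy half of Sauer's local criterion \cite[Thm.~2.4]{S}, in the case of a cyclic module.

\begin{lemma}\label{zero}
If a left ideal $I\subset N$ contains projections $e_n$ with $\tau(e_n)\to1$, then $\dim_N N/I=0$.
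\end{lemma}
\begin{proof}
For each $n$, the module $N/I$ is a quotient of $Ne_n^\perp$, which has dimension $1-\tau(e_n)$.
\end{proof}

\section{Bi-modules of rank zero}\label{sec:null}

\subsection{Definition}

Let $(M,\tau)$ be a finite tracial von Neumann algebra. In this section and the next, we put $M^e=M\otimes M^o$ and $N=M\hot M^o$, with the trace $\tau\otimes\tau$. An $M$-bi-module is a left $M^e$-module by $(a\otimes b^o)\xi=a\xi b$. Following \cite{T}, the \emph{rank} of an element $\xi$ of a bi-module is
\[ [\xi]=\inf\{\tau(p)+\tau(q)\colon p,q\in M \text{ projections},\ p^\perp\xi q^\perp=0\}. \]
Clearly, bi-module maps do not increase the rank, and inclusions preserve it. We include a proof of the following two inequalities from \cite{T}.

\begin{lemma}\label{rank}
For $\xi,\eta$ in a bi-module and $a,b\in M$, we have $[\xi+\eta]\le[\xi]+[\eta]$ and $[a\xi b]\le[\xi]$.
\end{lemma}
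\begin{proof}
Suppose $p^\perp\xi q^\perp=0$ and $p_1^\perp\eta q_1^\perp=0$. Then $(p\vee p_1)^\perp(\xi+\eta)(q\vee q_1)^\perp=0$, which gives the first inequality. For the second, put $p'=r(ap)$ and $q'=s(qb)$, so that $\tau(p')\le\tau(p)$ and $\tau(q')\le\tau(q)$. Then
\[ p'^\perp a\,\xi\, bq'^\perp=p'^\perp a\,(p^\perp\xi q^\perp)\,bq'^\perp=0. \qedhere \]
\end{proof}

\begin{definition}
A bi-module is \emph{null} if all its elements have rank zero.
\end{definition}

By Lemma \ref{rank}, a bi-module generated by elements of rank zero is null. Submodules and direct sums of null bi-modules are null.

\subsection{Null bi-modules have zero-dimensional homology}

\begin{proposition}\label{null}
If $L$ is null, then $\dim_N\Tor_k^{M^e}(N,L)=0$ for all $k\ge0$.
\end{proposition}
\begin{proof}
Let $\xi\in L$. Choose projections with $p_n^\perp\xi q_n^\perp=0$ and $\tau(p_n)+\tau(q_n)\le2^{-n}$, and put
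\[ e_n=\Big(\bigvee_{m\ge n}p_m\Big)^{\perp}\otimes\Big(\Big(\bigvee_{m\ge n}q_m\Big)^{\perp}\Big)^o\in M^e,
\qquad F_\xi=M^e\Big/\bigcup_n M^ee_n. \]
The projections $e_n$ increase, their traces tend to $1$, and $e_n\xi=0$. Thus $1\mapsto\xi$ defines a map $F_\xi\to L$. The module $F_\xi$ is flat, being the direct limit of the projective modules $M^e/M^ee_n$. It is null, because its generator is killed by every $e_n$. Finally, $N\otimes_{M^e}F_\xi=N/\bigcup_nNe_n$ is zero-dimensional by Lemma \ref{zero}.

With $F=\bigoplus_{\xi\in L}F_\xi$, we obtain an exact sequence
\[ 0\to K\to F\to L\to0 \]
in which $F$ is flat, $K$ is null and $\dim_N N\otimes_{M^e}F=0$. So $N\otimes_{M^e}L$ is zero-dimensional, and for $k\ge1$ the module $\Tor_k^{M^e}(N,L)$ embeds into $\Tor_{k-1}^{M^e}(N,K)$. Induction on $k$, for all null bi-modules at once, completes the proof.
\end{proof}

We can now prove \cite[Thm.~2.9]{T}. Its statement refers to the completion $c(L)$ of $L$ for the pseudo-metric $[\xi-\eta]$, that is, the space of Cauchy sequences modulo the sequences tending to zero. Only this definition will be used.

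\begin{theorem}\label{tor}
Let $\phi\colon L\to L'$ be a map of $M$-bi-modules. If $\ker\phi$ and $\coker\phi$ are null, then
\[ \phi_*\colon\Tor_k^{M^e}(N,L)\to\Tor_k^{M^e}(N,L') \]
is a dimension isomorphism for all $k\ge0$. The hypothesis holds whenever $c(\phi)$ is an isomorphism.
\end{theorem}
\begin{proof}
By Proposition \ref{null} and the long exact sequence, both $L\to\im\phi$ and $\im\phi\to L'$ induce dimension isomorphisms. Hence so does $\phi$.

Suppose that $c(\phi)$ is bijective. If $\phi(\xi)=0$, then the constant sequence $\xi$ is zero in $c(L)$, so $[\xi]=0$. If $\xi'\in L'$, there are $\xi_n\in L$ with $[\xi'-\phi(\xi_n)]\to0$, so the class of $\xi'$ in $\coker\phi$ has rank zero.
\end{proof}

\section{$L^2$-Betti numbers for tracial algebras}\label{sec:alg}

\subsection{Preliminaries}

For a weakly dense $*$-subalgebra $A\subset M$, the invariants in question are
\[ \Delta_k(A,\tau)=\dim_N\Tor_k^{M^e}(N,M\otimes_AM), \]
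see \cite{CS,T}. Since $M\otimes_MM=M$, the number $\Delta_k(M,\tau)$ is the $k$-th $L^2$-Betti number of $M$ in the sense of \cite{CS}.

We use Kaplansky's density theorem \cite[Thm.~2.3.3]{P}: if $A$ is a weakly dense $C^*$-subalgebra, then its unit ball is strongly dense in that of $M$. In particular, it is dense for the norm $\|x\|_2=\tau(x^*x)^{1/2}$.

\subsection{Pedersen's Theorem}

The following form of the non-commutative Lusin theorem \cite[Thm.~2.7.3]{P} is quoted in \cite{T}. In the presence of a trace, the classical successive approximation proves it in a few lines.

\begin{lemma}\label{lusin}
Let $A\subset M$ be a weakly dense $C^*$-subalgebra. For $x\in M$ and $\varepsilon>0$, there is $a\in A$ with $\tau(s(x-a))\le\varepsilon$.
\end{lemma}
\begin{proof}
Put $x_0=x$. Given $x_{n-1}$, choose $a_n\in A$ with $\|a_n\|\le\|x_{n-1}\|$ and $\|x_{n-1}-a_n\|_2^2\le8^{-n}\varepsilon$. Let $p_n$ be the spectral projection of $|x_{n-1}-a_n|$ for $(2^{-n},\infty)$, and put $x_n=(x_{n-1}-a_n)p_n^\perp$. Then $\|x_n\|\le2^{-n}$, and $\tau(p_n)\le2^{-n}\varepsilon$ by Chebyshev's inequality.

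The series $a=\sum_na_n$ converges in norm, so $a\in A$. The projection $p=\bigvee_np_n$ has trace at most $\varepsilon$, and $a_np^\perp=(x_{n-1}-x_n)p^\perp$. Summing over $n$ gives $ap^\perp=xp^\perp$, so $s(x-a)\le p$.
\end{proof}

This yields the first main result, \cite[Cor.~3.3]{T}.

\begin{theorem}\label{cstar}
Let $(M,\tau)$ be a finite tracial von Neumann algebra and $A\subset M$ a weakly dense $C^*$-subalgebra. Then $\Delta_k(A,\tau)=\Delta_k(M,\tau)$ for all $k\ge0$.
\end{theorem}
\begin{proof}
The multiplication map $M\otimes_AM\to M$ is onto. Its kernel is generated by the elements $\delta(x)=x\otimes1-1\otimes x$, since $\sum_ix_iy_i=0$ implies $\sum_ix_i\otimes y_i=\sum_i\delta(x_i)y_i$. For $a\in A$ and $z=x-a$, we have
\[ \delta(x)=\delta(z),\qquad r(z)^\perp\,\delta(z)\,s(z)^\perp=0. \]
Thus $[\delta(x)]\le2\tau(s(x-a))$ for every $a\in A$, and $[\delta(x)]=0$ by Lemma \ref{lusin}. The kernel is therefore null, and Theorem \ref{tor} applies.
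\end{proof}

\section{Bar complexes and Gaboriau's Theorem}\label{sec:gab}

\subsection{Bar complexes}

Let $\Gamma$ be a countable group, $(N,\tau)$ any finite tracial von Neumann algebra, and $u$ a homomorphism from $\Gamma$ to the unitary group of $N$. The \emph{bar complex} $C(\Gamma,u)$ consists of the free left $N$-modules
\[ C_k(\Gamma,u)=\bigoplus_{g\in\Gamma^k}N\br{g},\qquad
\partial\br{g}=u_{g_1}\br{d_0g}+\sum_{i=1}^k(-1)^i\br{d_ig}\quad(k\ge1). \]
Here $g=(g_1,\dots,g_k)$. The map $d_0$ deletes the first entry, $d_k$ deletes the last, and for $0<i<k$ the map $d_i$ replaces $g_i,g_{i+1}$ by their product. The homology of this complex is $\Tor^{\Cz\Gamma}_*(N,\Cz)$. As in \cite{L,T}, the $L^2$-Betti numbers are
\[ \beta_k^{(2)}(\Gamma)=\dim_{L\Gamma}\Tor_k^{\Cz\Gamma}(L\Gamma,\Cz)=\dim_{L\Gamma}H_k(C(\Gamma,\lambda)), \]
where $\lambda$ is the regular representation.

It is well known that $L\Gamma$ may be replaced by a larger algebra, see \cite[Thms.~2.6 and 4.3]{S}. We give a direct proof, by the exhaustion formula of J. Cheeger and M. Gromov \cite{CG}.

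\begin{lemma}\label{coeff}
If $\tau(u_\gamma)=0$ for all $\gamma\ne1$, then $\dim_NH_k(C(\Gamma,u))=\beta_k^{(2)}(\Gamma)$.
\end{lemma}
\begin{proof}
Let $Z$ and $B$ be the cycles and boundaries in degree $k$. For finite sets $S\subset\Gamma^k$ and $T\subset\Gamma^{k+1}$, let $C_S$ and $C_T$ be the free submodules which they span. The module $Z/B$ is the directed union of the $(Z\cap C_S)/(B\cap C_S)$, and $B\cap C_S$ is the directed union of the $\partial C_T\cap C_S$. By cofinality and additivity,
\begin{align*}
\dim_N Z/B&=\sup_S\inf_T\big(\dim_N(Z\cap C_S)-\dim_N(\partial C_T\cap C_S)\big)\\
&=\sup_S\inf_T\big(\dim_N(C_S+\partial C_T)-\dim_N\partial C_S-\dim_N\partial C_T\big).
\end{align*}
Each of the last three modules is the row space $N^mb$ of a finite matrix $b=u(a)$, where $a$ is a matrix over $\Cz\Gamma$ which does not depend on $(N,u)$. Since $N^mb\cong N^mr(b)$, its dimension is the mass of $(0,\infty)$ for the spectral measure of $bb^*$ with respect to $\Tr\otimes\tau$. This compactly supported measure is determined by its moments, and these depend only on $a$, by the hypothesis on $\tau$. So the result is the same as for $(L\Gamma,\lambda)$.
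\end{proof}

\subsection{Proof of Gaboriau's Theorem}

Two countable groups are \emph{orbit equivalent} if they admit free measure preserving actions on a standard probability space $(X,\mu)$ with the same orbits. After discarding an invariant null set, we may assume that these conditions hold at every point. We write the actions on the right.

\begin{theorem}[Gaboriau]\label{gab}
If $\Gamma$ and $\Lambda$ are orbit equivalent, then
\[ \beta_k^{(2)}(\Gamma)=\beta_k^{(2)}(\Lambda)\qquad\text{for all }k\ge0. \]
\end{theorem}
\begin{proof}
Let $\cR\subset X\times X$ be the common orbit relation, with the measure obtained by integrating the counting measures of the orbits against $\mu$. For $f\in L^\infty(X)$, $\gamma\in\Gamma$ and $\ell\in\Lambda$, define operators on $L^2(\cR)$ by
\[ (f\xi)(x,y)=f(x)\xi(x,y),\quad (u_\gamma\xi)(x,y)=\xi(x\gamma,y),\quad (v_\ell\xi)(x,y)=\xi(x\ell,y). \]
They generate the von Neumann algebra $N$ of the relation, on which the indicator function of the diagonal defines a faithful normal tracial state $\tau$, see \cite[\S2]{FM}. We have $\tau(f)=\int f\,d\mu$. By freeness, $u$ and $v$ satisfy the hypothesis of Lemma \ref{coeff}. It therefore suffices to compare the homology of $C(\Gamma,u)$ with that of $C(\Lambda,v)$.

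For $g\in\Gamma^k$ and $h\in\Lambda^k$, let $p(g,h)\in N$ be the indicator function of
\[ X(g,h)=\{x\in X\colon xg_1\cdots g_i=xh_1\cdots h_i\ \text{ for }1\le i\le k\}. \]
This is the set of points from which $g$ and $h$ describe the same path; for $k=0$ it is $X$. Since the actions are free and have the same orbits, a path in an orbit is described by exactly one $g$ and exactly one $h$. Thus the sets $X(g,h)$ partition $X$ when $g$ is fixed and $h$ varies, and also when $h$ is fixed and $g$ varies. Put
\[ D_k=\bigoplus_{g\in\Gamma^k,\ h\in\Lambda^k}Np(g,h)\br{g,h}. \]

Regard $u$ and $v$ as representations of $\Gamma\times\Lambda$ through its two factors. We claim that $D$ is a subcomplex of both $C(\Gamma\times\Lambda,u)$ and $C(\Gamma\times\Lambda,v)$, with the same differential. Let $k\ge1$ and $p=p(g,h)$. For $x\in X(g,h)$ we have
\[ x\in X(d_ig,d_ih)\ \ (1\le i\le k),\qquad xg_1\in X(d_0g,d_0h),\qquad xg_1=xh_1. \]
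In terms of operators, these three statements read
\[ p=p\,p(d_ig,d_ih),\qquad pu_{g_1}=pu_{g_1}\,p(d_0g,d_0h),\qquad pu_{g_1}=pv_{h_1}. \]
The first two show that $\partial(p\br{g,h})\in D_{k-1}$, and the third shows that the two differentials agree on $p\br{g,h}$. This proves the claim.

The projections of $\Gamma\times\Lambda$ onto its factors now give chain maps
\[ C(\Gamma,u)\longleftarrow D\longrightarrow C(\Lambda,v),\qquad
a\br{g}\ \leftarrow\ a\br{g,h}\ \mapsto\ a\br{h}. \]
In degree $k$, the left map is the direct sum over $g\in\Gamma^k$ of the addition maps
\[ \bigoplus_{h\in\Lambda^k}Np(g,h)\longrightarrow N. \]
Each of these is injective, because the projections $p(g,h)$ are orthogonal. Its image contains the finite partial sums of $\sum_hp(g,h)=1$, so its cokernel is zero-dimensional by Lemma \ref{zero}. Hence $D$ embeds into $C(\Gamma,u)$ with a quotient which is zero-dimensional in every degree. By symmetry, the same holds for $C(\Lambda,v)$. The long exact homology sequences and Lemma \ref{coeff} give
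\[ \beta_k^{(2)}(\Gamma)=\dim_NH_k(D)=\beta_k^{(2)}(\Lambda). \qedhere \]
\end{proof}

\begin{remark}
The proof assumes neither ergodicity nor any finiteness property of the groups, and it covers infinite $L^2$-Betti numbers. We do not treat the proportionality formula for weak orbit equivalence, which is mentioned without proof at the end of \cite{T}; for this see \cite{G,S}. Nor do we reprove the results of \cite{T} on the category of complete modules, which the arguments above bypass.
\end{remark}

\end{document}
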